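# The Ambrosetti–Brezis–Cerami theorem for the local and fractional p-Laplacian in the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $(-\Delta_p)^s u=\lambda u^q+u^r$ in an arbitrary bounded domain, with $0<s\le 1$, $1<p<\infty$ and $-\infty<q<p-1<r\le p^*-1$. We prove that there is $\Lambda\in(0,\infty)$ such that the problem has at least two positive solutions for every $\lambda\in(0,\Lambda)$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. At critical growth this removes the restrictions on $p$ and $q$ in the theorem of García Azorero, Manfredi and Peral. It also removes the restrictions on $p,q,N$ and $\lambda$ in the fractional case. Singular terms of any strength are allowed, so solutions may have infinite energy.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set, with no regularity assumption. Let $0<s\le1$ and $1<p<\infty$. Write $L=-\Delta_p$ if $s=1$ and $L=(-\Delta_p)^s$ if $s<1$. We consider

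$$
Lu=\lambda u^q+u^r,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega, \tag{$P_\lambda$}
$$

where $\lambda>0$ and

$$
-\infty<q<p-1<r\le p^*-1. \tag{1.1}
$$

If $sp<N$, then $p^*=Np/(N-sp)$. If $sp\ge N$, any $r>p-1$ is allowed, and $p^*$ denotes a fixed number larger than $r+1$. The *critical case* is $r+1=p^*$.

We treat both operators with one notation.

* If $s=1$, let $Z=\mathbb R^N$, $d\nu=dx$ and $Dv=\nabla v$.
* If $s<1$, let $Z=\mathbb R^{2N}$, $d\nu=|x-x'|^{-N-sp}dx\,dx'$ and $Dv(x,x')=v(x)-v(x')$.

With $A(\xi)=|\xi|^{p-2}\xi$, set

$$
\|v\|^p=\int_Z|Dv|^p\,d\nu,\qquad \langle Lv,\varphi\rangle=\int_Z A(Dv)\cdot D\varphi\,d\nu .
$$

Let $X$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\mathbb R^N)$, with norm $\|\cdot\|$.

**Definition.** A *solution* of $(P_\lambda)$ is a measurable function $u\ge0$, vanishing outside $\Omega$, such that:

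1. $\operatorname{ess\,inf}_K u>0$ for every compact $K\subset\Omega$;
2. $(u-\varepsilon)^+\in X$ for every $\varepsilon>0$;
3. $\langle Lu,\varphi\rangle=\int_\Omega(\lambda u^q+u^r)\varphi$ for every $\varphi\in C_c^\infty(\Omega)$.

**Theorem.** *Assume (1.1). There is $\Lambda\in(0,\infty)$ with the following properties.*

* **(i)** *For $0<\lambda\le\Lambda$, problem $(P_\lambda)$ has a minimal solution $u_\lambda$, which is nondecreasing in $\lambda$. For $\lambda>\Lambda$ it has no solution.*
* **(ii)** *For every $0<\lambda<\Lambda$ it has a second solution $v_\lambda\ge u_\lambda$, $v_\lambda\not\equiv u_\lambda$.*
* **(iii)** *Every solution is bounded. If $q\ge-1$, every solution belongs to $X$ and satisfies the equation against all test functions in $X$.*

### Previous results

*The case $p=2$.* For $0<q<1$ the theorem is due to Ambrosetti, Brezis and Cerami [2] when $s=1$, and to Barrios, Colorado, Servadei and Soria [4] when $s<1$. For singular terms, see Yang [26] ($-1<q<0$), Hirano, Saccon and Shioji [21] (all $q<0$), and Giacomoni, Mukherjee and Sreenadh [18] ($s<1$). Giacomoni, Goel and Sreenadh [17] treat all $q<0$ with a critical Choquard term.

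*The case $p\neq2$, $s=1$.* For $0<q<p-1$ and smooth $\Omega$, global multiplicity is due to García Azorero, Manfredi and Peral [15], following [16]. In the critical case they require

$$
\frac{2N}{N+2}<p<3,\qquad\text{or}\qquad p\ge3\ \text{ and }\ q+1>p^*-\frac2{p-1}. \tag{1.2}
$$

Giacomoni, Schindler and Takáč [19] treat $-1<q<0$ in smooth domains, up to critical growth. For stronger singularities, Bal and Garain [3] find two solutions for small $\lambda$ in a subcritical range.

*The case $p\ne2$, $s<1$.* Frassu and Iannizzotto [14] prove global multiplicity for subcritical concave–convex reactions. In the critical case, with $0<q<p-1$ and $\partial\Omega\in C^{1,1}$, Zhang [27] proves (i). He obtains a second solution when

$$
p\ge2,\qquad p-2<q<p-1,\qquad N>\frac{sp(q+2)}{q+2-p},\qquad \lambda\text{ is small}. \tag{1.3}
$$

He leaves open whether multiplicity holds up to $\Lambda$. Nehari manifold results for singular terms are in [22].

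Restrictions of the same kind remain in recent work on related critical problems. For mixed local–nonlocal operators, Dhanya and Pramanik [11] require $2\le p<3$ and $-1<q<0$, among other conditions. For a weighted problem in $\mathbb R^N$, the second solution in [20] is obtained under a smallness condition on $\lambda$.

### What is new

The main assertion is (ii). To my knowledge it is new in the following respects.

* For the critical $p$-Laplacian, condition (1.2) is removed.
* For the critical fractional $p$-Laplacian, all the conditions in (1.3) are removed. This answers the question left open in [27].
* For $p\ne2$, global multiplicity is obtained for every $q\le-1$, at both subcritical and critical growth.
* No regularity of $\partial\Omega$ is needed.

### Method

We start from the idea of [17], which has its roots in [10, 21]. One imposes the boundary condition through $(u-\varepsilon)^+$ and compares with supersolutions that have only locally finite energy. One then translates the problem by a solution of possibly infinite energy, so that the singular term contributes with a favourable sign.

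For $p=2$, the principal part of the translated energy is $\frac12\|w\|^2$. For $p\ne2$ it depends on the background solution, and need not be finite or coercive on $X$. We therefore use compactly supported perturbations, with estimates independent of the support. There are three main ingredients.

1. The translated energy controls $\|(|w|-\varepsilon)^+\|^p$ for every $p>1$ (Lemma 2.2).
2. Picone's inequality, combined with truncation at a supersolution as in [17, 21], gives the mountain pass geometry (Lemma 4.1). No strong comparison principle or boundary regularity is used.
3. At critical growth we use the *maximum* of the first solution and a bubble, in place of their sum. Their minimum then supplies an energy gain of order $\varepsilon^{(N-sp)/p}$, while cutting off the bubble costs only $O(\varepsilon^{(N-sp)/(p-1)})$. This puts the level below the Brezis–Nirenberg threshold [9] for all exponents (Lemma 4.2).

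## 2. Preliminaries

We write $|\cdot|_t$ for the $L^t$ norm, and $\vee,\wedge$ for maximum and minimum. Put

$$
\sigma=p-1-q>0,\qquad f_\lambda(t)=\lambda t^q+t^r,\qquad g_\lambda(t)=\frac{f_\lambda(t)}{t^{p-1}}=\lambda t^{-\sigma}+t^{r-p+1}.
$$

The space $X$ is reflexive and embeds compactly in $L^t(\Omega)$ for $t<p^*$. Also $S|v|_{p^*}^p\le\|v\|^p$ on $X$ for some $S>0$. When $sp<N$, we take $S$ to be the best constant on $\mathbb R^N$.

For compact $K\subset\Omega$, let $X_K$ consist of the functions in $W^{s,p}(\mathbb R^N)$ that vanish a.e. outside $K$. By mollification, this is a closed subspace of $X$. Let $X_c=\bigcup_KX_K$. Let $Z_K=K$ if $s=1$. If $s<1$, let $Z_K$ be the set of pairs with at least one point in $K$. Define

$$
\mathcal W=\{v\in L^p(\mathbb R^N)+L^\infty(\mathbb R^N):\ v\in W^{s,p}_{\rm loc}(\Omega)\}.
$$

If $v\in\mathcal W$, then $Dv\in L^p(Z_K,\nu)$ for all $K$. Hence $Lv$ acts continuously on each $X_K$, and an element of $\mathcal W$ vanishing outside $K$ lies in $X_K$. If $h\in L^{(p^*)'}_{\rm loc}(\Omega)$, a distributional relation $Lv=h$ or $Lv\ge h$ extends to test functions in $X_c$ by mollification. Every solution lies in $\mathcal W\cap L^{p^*}$.

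Let $\mathcal S$ be the set of bounded functions $v\in\mathcal W$ that are nonnegative on $\mathbb R^N$, locally bounded away from zero in $\Omega$, and satisfy $Lv\ge0$ in $\Omega$.

Besides Ekeland's principle and the mountain pass theorem without compactness [25], we use the following published results.

**(F1) Minimum principle.** If $0\le v\in X\cap L^\infty$, $v\not\equiv0$ and $Lv\ge0$, then $v\in\mathcal S$. This follows from the weak Harnack inequality [24, 13].

**(F2) Picone's inequality** [1, 6]. For $v>0$ and $\varphi\ge0$, one has pointwise

$$
A(Dv)\cdot D(\varphi^p/v^{p-1})\le|D\varphi|^p.
$$

**(F3) Sobolev extremals** [23, 7]. Let $sp<N$ and $\beta=(N-sp)/(p-1)$. There are a positive, radially nonincreasing function $U$ on $\mathbb R^N$ and constants $c_1,c_2>0$ such that

$$
\|U\|^p=|U|_{p^*}^{p^*}=S^{N/(sp)},\qquad c_1|x|^{-\beta}\le U(x)\le c_2|x|^{-\beta}\quad\text{for }|x|\ge1.
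$$

### Pointwise inequalities

For $\varphi\ge0$, define $\widehat\varphi$ on $Z$ by $\widehat\varphi=\varphi$ if $s=1$, and by $\widehat\varphi(x,x')=\varphi(x)\vee\varphi(x')$ if $s<1$.

First,

$$
|D(v\vee y)|^p+|D(v\wedge y)|^p\le|Dv|^p+|Dy|^p. \tag{2.1}
$$

For $s=1$ this is an equality. For $s<1$, the two differences on the left lie between $Dv$ and $Dy$ and have sum $Dv+Dy$, so convexity applies.

Second, if $k$ is a constant and $z=(y-k)^+$, then pointwise $Dz=tDy$ with $t\in[0,1]$. Since $t^p\le t\le1-(1-t)^p$,

$$
|Dz|^p\le A(Dy)\cdot Dz\le|Dy|^p-|D(y\wedge k)|^p. \tag{2.2}
$$

Third, if $y\ge0$, then

$$
|Dy|\le2|D(y-\varepsilon)^+|\qquad\text{on }\{\widehat y>2\varepsilon\}. \tag{2.3}
$$

Finally, let $b(\xi,\zeta)=\frac1p|\xi+\zeta|^p-\frac1p|\xi|^p-A(\xi)\cdot\zeta$. This is convex in $\zeta$ and vanishes at $\zeta=0$. The standard convexity estimate for $|\cdot|^p$ gives

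$$
b(\xi,\zeta)\ge C^{-1}(|\xi|+|\zeta|)^{p-2}|\zeta|^2,\qquad\text{and hence}\qquad |\zeta|^p\le C\big(b(\xi,\zeta)+|\xi|^p\big). \tag{2.4}
$$

### Relative energies

For $v\in\mathcal W$ and $w\in X_c$, the following quantities are finite:

$$
E_v(w)=\frac1p\int_Z\big(|Dv+Dw|^p-|Dv|^p\big)\,d\nu,
$$

$$
B_v(w)=E_v(w)-\langle Lv,w\rangle=\int_Zb(Dv,Dw)\,d\nu .
$$

**Lemma 2.1.** *Let $v\in\mathcal S$ satisfy $Lv\ge h$, where $0\le h\in L^\infty_{\rm loc}(\Omega)$. For $0\le z\in X_c$,*

$$
E_v(z)\ge\int_\Omega\frac h{v^{p-1}}\int_v^{v+z}t^{p-1}\,dt\,dx .
$$

*Proof.* Replace $z$ by $z\wedge k$ and $v$ by $v+\varepsilon$, and pass to the limit afterwards. We may thus assume that $z$ is bounded and $\inf_{\mathbb R^N}v>0$. Then $\psi=(v+z)^p/v^{p-1}-v$ is a nonnegative element of $X_c$. By (F2),

$$
A(Dv)\cdot D\psi\le|D(v+z)|^p-|Dv|^p.
$$

Hence $pE_v(z)\ge\langle Lv,\psi\rangle\ge\int h\psi$, which is the claim. ∎

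**Lemma 2.2 (coercivity).** *Let $v\in\mathcal S$ with $v\le M$, and let $\varepsilon>0$. There is $C=C(p,M,\varepsilon)$ such that, for all $w\in X_c$,*

$$
\int_{\{\widehat{|w|}>\varepsilon\}}\big(|Dv|^p+|Dw|^p\big)\,d\nu\le CB_v(w).
$$

*In particular, $\|(|w|-\varepsilon)^+\|^p\le CB_v(w)$.*

*Proof.* Let $0\le\varphi\in X_c\cap L^\infty$. Pointwise,

$$
A(Dv)\cdot D\big((M-v)\varphi^p\big)\le-\widehat\varphi^{\,p}|Dv|^p+pM\,\widehat\varphi^{\,p-1}|Dv|^{p-1}|D\varphi|.
$$

For $s=1$ this follows from the product rule. For $s<1$, assume by symmetry that $\varphi(x)\ge\varphi(x')$, and use

$$
D((M-v)\varphi^p)=-\varphi(x)^pDv+(M-v(x'))D(\varphi^p).
$$

Integrating, and using $Lv\ge0$ and Hölder's inequality, we get the Caccioppoli inequality

$$
\int_Z\widehat\varphi^{\,p}|Dv|^p\,d\nu\le(pM)^p\|\varphi\|^p. \tag{2.5}
$$

Put $\omega=|w|\wedge1$. Choose $\varphi=\omega$ if $p\ge2$, and $\varphi=\omega^{2/p}$ if $p<2$. We claim that

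$$
\|\varphi\|^p\le CB_v(w). \tag{2.6}
$$

For $p\ge2$ this is immediate from (2.4).

For $p<2$ we have $|D\varphi|^p\le C\widehat\omega^{\,2-p}|Dw|^p$. Fix $\delta\in(0,1)$ and consider a point with $\widehat\omega>0$.

* If $|Dw|\le\delta\widehat\omega|Dv|$, then $|D\varphi|^p\le C\delta^p\widehat\varphi^{\,p}|Dv|^p$.
* Otherwise $|Dv|+|Dw|\le2|Dw|/(\delta\widehat\omega)$. Then (2.4) gives $b(Dv,Dw)\ge C^{-1}(\delta\widehat\omega)^{2-p}|Dw|^p$.

Together with (2.5), this yields

$$
\|\varphi\|^p\le C\delta^p(pM)^p\|\varphi\|^p+C\delta^{p-2}B_v(w).
$$

Taking $\delta$ small proves (2.6).

On $\{\widehat{|w|}>\varepsilon\}$, the function $\widehat\varphi$ has a positive lower bound depending only on $p$ and $\varepsilon$. Thus (2.5) and (2.6) bound the integral of $|Dv|^p$ over this set. The second inequality in (2.4) then bounds that of $|Dw|^p$. ∎

The next lemma is standard; for $s=1$ it is due to Boccardo and Murat [5].

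**Lemma 2.3.** *Let $y_n\in\mathcal W$ vanish outside $\Omega$, be bounded in $L^p$, and converge a.e. to $y$. Let $h_n\to h$ in $L^1_{\rm loc}(\Omega)$. Suppose that, for each compact $K\subset\Omega$, the sequence $Dy_n$ is bounded in $L^p(Z_K,\nu)$ and*

$$
\Big|\langle Ly_n,\varphi\rangle-\int h_n\varphi\Big|\le o(1)\|\varphi\|\qquad\text{uniformly in }\varphi\in X_K\cap L^\infty .
$$

*Then $y\in\mathcal W$ and $Ly=h$ in distributions.*

*Proof.* Lower semicontinuity gives $y\in\mathcal W$. It suffices to show that $Dy_n\to Dy$ a.e. along a subsequence, since then $A(Dy_n)\rightharpoonup A(Dy)$ in $L^{p'}(Z_K,\nu)$. For $s<1$ this is immediate.

For $s=1$, let $T$ be truncation at $\pm1$ and let $0\le\chi\in C_c^\infty(\Omega)$. The functions $T(y_n-y)$ tend to zero boundedly a.e. and weakly in $W^{1,p}_{\rm loc}$. Testing with $\chi T(y_n-y)$ therefore gives

$$
\int_{\{|y_n-y|<1\}}\chi\,\big(A(\nabla y_n)-A(\nabla y)\big)\cdot\nabla(y_n-y)\to0 .
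$$

Strict monotonicity of $A$ gives a.e. convergence of a subsequence of the gradients on $\{\chi>0\}$. A diagonal argument finishes the proof. ∎

## 3. Minimal solutions

**Lemma 3.1.** *Every solution $u$ of $(P_\lambda)$ satisfies*

$$
\|(u-k)^+\|^p\le\int_\Omega f_\lambda(u)(u-k)^+\qquad\text{for all }k>0. \tag{3.1}
$$

*Moreover, part (iii) of the Theorem holds. In particular, $u\in\mathcal S$.*

*Proof.* Any $0\le z\in X$ is the weak and a.e. limit of functions $z_j\in X_c$ with $0\le z_j\le z$. Indeed, take $z_j=z\wedge\psi_j^+$, where $\psi_j\in C_c^\infty(\Omega)$ tends to $z$ in $X$ and a.e.

Apply this to $z=(u-k)^+$. Since $z_j=0$ on $\{u\le k\}$, we have $A(Dz)\cdot Dz_j\le A(Du)\cdot Dz_j$ pointwise. Hence $\langle Lz,z_j\rangle\le\int f_\lambda(u)z$, and (3.1) follows as $j\to\infty$.

For boundedness, take $k\ge1$ and put

$$
k_j=k(2-2^{-j}),\qquad Y_j=\int((u-k_j)^+)^{p^*}.
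$$

On $\{u>k_{j+1}\}$ we have $f_\lambda(u)u\le(1+\lambda)u^{p^*}$ and $u\le2^{j+2}(u-k_j)$. So (3.1) and the Sobolev inequality give

$$
Y_{j+1}\le C^{j+1}Y_j^{p^*/p},
$$

with $C$ independent of $k$. For large $k$, the number $Y_0$ is small enough to force $Y_j\to0$. Thus $u\le2k$.

If $q\ge-1$, then $f_\lambda(u)u$ is bounded. Letting $k\downarrow0$ in (3.1) gives $u\in X$. Given $0\le z\in X$, test the equation with the approximations $z_j$ above. Fatou's lemma gives $f_\lambda(u)z\in L^1$, and dominated convergence gives $\langle Lu,z\rangle=\int f_\lambda(u)z$. ∎

For $k\in\mathbb N$ and $t\ge0$, put

$$
a_k(t)=\lambda t^{p-1}(t+1/k)^{-\sigma}.
$$

Then $a_k(t)\uparrow\lambda t^q$ for $t>0$. For $0\le h\in L^\infty(\Omega)$, define on $X$

$$
\Psi_{k,h}(v)=\frac1p\|v\|^p-\int_\Omega\int_0^v\big(a_k(t^+)+h\big)\,dt\,dx .
$$

This functional is $C^1$, coercive and weakly lower semicontinuous, and $\Psi_{k,h}(v^+)\le\Psi_{k,h}(v)$. It therefore has a minimizer $v\ge0$, which solves $Lv=a_k(v)+h$.

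The next lemma is our counterpart of the very weak comparison principle [17, Lemma 3.1]. Its proof uses the monotonicity idea of Brezis–Oswald [8] and Díaz–Saá [12].

**Lemma 3.2.** *Let $v\ge0$ minimize $\Psi_{k,h}$, and let $W\in\mathcal S$ satisfy $LW\ge a_k(W)+h$. Then $v\le W$.*

*Proof.* The function $\Gamma(x,t)=(a_k(t)+h(x))/t^{p-1}$ is strictly decreasing in $t>0$. Choose $0\le\varphi_j\in X_c$ converging to $v$ in $X$ and a.e. Put $z_j=(\varphi_j-W)^+\in X_c$. By (2.1),

$$
\tfrac1p\|\varphi_j\|^p-\tfrac1p\|\varphi_j\wedge W\|^p\ge E_W(z_j).
$$

Minimality of $v$ and Lemma 2.1 now give

$$
\begin{aligned}
\Psi_{k,h}(\varphi_j)-\Psi_{k,h}(v)&\ge\Psi_{k,h}(\varphi_j)-\Psi_{k,h}(\varphi_j\wedge W)\\
&\ge\int_\Omega\int_W^{W+z_j}\big(\Gamma(x,W)-\Gamma(x,t)\big)t^{p-1}\,dt\,dx .
\end{aligned}
$$

The left side tends to zero. Fatou's lemma forces $(v-W)^+=0$. ∎

For $M\ge1$ and $t\ge0$, define

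$$
Q_{\lambda,M}(t)=\frac tp\,f_\lambda(M+t)-\int_M^{M+t}f_\lambda(\tau)\,d\tau .
$$

This function is continuous and vanishes at $0$. Uniformly for bounded $\lambda$,

$$
\lim_{t\to\infty}\frac{Q_{\lambda,M}(t)}{t^{r+1}}=\frac1p-\frac1{r+1}>0. \tag{3.2}
$$

**Proposition 3.3.** *Suppose some $W\in\mathcal S$ satisfies $LW\ge f_\lambda(W)$. Then $(P_\lambda)$ has a solution $u_\lambda$ lying below every such $W$, and hence below every solution. Moreover,*

$$
\int_\Omega Q_{\lambda,1}\big((u_\lambda-1)^+\big)\le0. \tag{3.3}
$$

*Proof.* Fix $0\le\varphi\in C_c^\infty(\Omega)$, $\varphi\ne0$, and choose $k_0$ with $\lambda k_0^\sigma|\varphi|_p^p>\|\varphi\|^p$. For $k\ge k_0$ we have $\Psi_{k,h}(t\varphi)<0$ for small $t>0$, so minimizers are nonzero.

Set $v_{k_0}=0$. For $k>k_0$, let $v_k\ge0$ minimize $\Psi_k:=\Psi_{k,v_{k-1}^r}$. By induction, Lemma 3.2 gives $v_k\le W$ for every admissible $W$. By (F1), $v_k\in\mathcal S$ for $k>k_0$.

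If $v_{k-1}\le v_k$, then $Lv_{k+1}\ge a_k(v_{k+1})+v_{k-1}^r$, and Lemma 3.2 gives $v_k\le v_{k+1}$. Thus $v_k$ increases to a function $u_\lambda\le W$, which is locally bounded away from zero.

Testing the equation of $v_k$ with $(v_k-\varepsilon)^+$ and using (2.2) gives $\|(v_k-\varepsilon)^+\|\le C_\varepsilon$. Hence $(u_\lambda-\varepsilon)^+\in X$. By (2.3), $Dv_k$ is bounded in each $L^p(Z_K,\nu)$. Lemma 2.3 shows that $u_\lambda$ is a solution.

To prove (3.3), let

$$
J_k(y)=\frac1p\|y\|^p-\int_\Omega\int_0^y(a_k(t)+t^r)\,dt\,dx.
$$

We claim that $J_k(v_k)\le J_k(y)$ whenever $y\in X$ and $0\le y\le v_k$. This is trivial for $k=k_0$. Assume it for $k-1$. Since $a_k\ge a_{k-1}$, we obtain $J_k(y\wedge v_{k-1})\ge J_k(v_{k-1})$. By (2.1), it follows that $J_k(y)\ge J_k(y')$, where $y'=y\vee v_{k-1}$. Finally,

$$
J_k(y')-J_k(v_k)=\Psi_k(y')-\Psi_k(v_k)+\int_\Omega\int_{y'}^{v_k}(t^r-v_{k-1}^r)\,dt\,dx\ge0.
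$$

This proves the claim.

Take $y=v_k\wedge1$. By (2.2) and the equation of $v_k$,

$$
\frac1p\int_\Omega\big(a_k(v_k)+v_{k-1}^r\big)(v_k-1)^+\le\int_\Omega\int_1^{v_k\vee1}(a_k(t)+t^r)\,dt\,dx .
$$

Bounded convergence gives (3.3). ∎

**Proof of part (i).** Let $\Lambda$ be the supremum of those $\lambda$ for which $(P_\lambda)$ has a solution.

Let $0\le e\in X$ solve $Le=1$. The iteration in Lemma 3.1 shows that $e$ is bounded. The function $W=t(1+e)$ lies in $\mathcal S$ and satisfies $LW=t^{p-1}$. Choosing first $t$ and then $\lambda$ small gives $LW\ge f_\lambda(W)$. Thus $\Lambda>0$.

Let $u$ solve $(P_\lambda)$, and fix $0\le\varphi\in C_c^\infty(\Omega)$, $\varphi\neq0$. Test with $\varphi^p/(u+\varepsilon)^{p-1}$, use (F2), and let $\varepsilon\to0$. This gives

$$
\Big(\min_{t>0}g_\lambda(t)\Big)|\varphi|_p^p\le\|\varphi\|^p.
$$

Since $\min g_\lambda\to\infty$ as $\lambda\to\infty$, we have $\Lambda<\infty$.

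A solution of $(P_\mu)$ is an admissible $W$ for every $\lambda\le\mu$. So $u_\lambda$ exists for $\lambda<\Lambda$ and is nondecreasing in $\lambda$.

Let $\lambda_n\uparrow\Lambda$. By (3.2) and (3.3), $u_{\lambda_n}$ is bounded in $L^{r+1}$. By (3.1), $(u_{\lambda_n}-\varepsilon)^+$ is bounded in $X$ for each $\varepsilon>0$. The increasing limit is a solution of $(P_\Lambda)$, by (2.3), dominated convergence and Lemma 2.3. Lemma 3.1 and Proposition 3.3 then give the minimal solution $u_\Lambda$, and $u_\Lambda\ge u_\lambda$. ∎

## 4. The second solution

Fix $\lambda\in(0,\Lambda)$ and write

$$
f=f_\lambda,\qquad u=u_\lambda,\qquad \bar u=u_\Lambda,\qquad M=1\vee|\bar u|_\infty .
$$

Thus $u\le\bar u\le M$. Let

$$
K_n=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge1/n\},\qquad X_n=X_{K_n}.
$$

All constants $C$ in this section are independent of $n$.

For $w\in X_c$, define the translated functional

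$$
\begin{aligned}
I(w)&=E_u(w)-\int_\Omega\int_0^wf(u+t^+)\,dt\,dx\\
&=B_u(w)-\int_\Omega\int_0^{w^+}\big(f(u+t)-f(u)\big)\,dt\,dx .
\end{aligned}
$$

The two expressions agree because $Lu=f(u)$. On each $X_n$ the functional is $C^1$, with

$$
I'(w)\varphi=\langle L(u+w),\varphi\rangle-\int_\Omega f(u+w^+)\varphi .
$$

For $0<a\le M$ and $0\le t\le t'$, we have the one-sided bound

$$
f(a+t')-f(a+t)\le C\big(1+(t')^r\big).
$$

This holds for arbitrarily negative $q$, because the singular term is decreasing. Also, convexity gives $B_u(w)\le B_u'(w)w$. Putting $\mathcal R(w)=\int_\Omega\big(w^++(w^+)^{r+1}\big)$, we conclude that

$$
B_u(w)-C\mathcal R(w)\le I(w)\le I'(w)w+C\mathcal R(w). \tag{4.1}
$$

### 4.1 An energy barrier

Let $Pw=w^+\wedge(\bar u-u)$. The map $P$ sends each $X_n$ into itself.

**Lemma 4.1.** *There are $\eta,\rho,\kappa>0$ such that, with $\mathcal N(w)=|(u+w-\bar u-\eta)^+|_{p^*}$,*

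$$
I(w)\ge I(Pw)+\kappa\,\mathcal N(w)^p\qquad\text{for all }w\in X_c\text{ with }\mathcal N(w)\le\rho .
$$

*Proof.* For $0<a\le M$, $a\le t\le a+2\eta$ and small $\theta>0$,

$$
\begin{aligned}
(1-\theta)g_\Lambda(a)-g_\lambda(t)\ge{}&\big((1-\theta)\Lambda-\lambda\big)M^{-\sigma}-\theta M^{r-p+1}\\
&-\big((a+2\eta)^{r-p+1}-a^{r-p+1}\big).
\end{aligned}
$$

Fix $\theta,\eta\in(0,1)$ so small that the right side is nonnegative for all such $a$.

If instead $t>a+2\eta$, then $f(t)\le Ct^{p^*-1}$ and $t\le C(t-a-\eta)$. Hence, for all $0<a\le M$ and $t\ge a$,

$$
f(t)\le(1-\theta)g_\Lambda(a)t^{p-1}+C\big((t-a-\eta)^+\big)^{p^*-1}. \tag{4.2}
$$

Pointwise, $Dw^+=tDw$ with $t\in[0,1]$, so $B_u(w^+)\le B_u(w)$. Therefore $I(w^+)\le I(w)$. Also $\mathcal N(w^+)=\mathcal N(w)$, so we may assume $w\ge0$.

Put $z=(u+w-\bar u)^+\in X_c$. Applying (2.1) to $u+w$ and $\bar u$ gives

$$
I(w)-I(Pw)\ge E_{\bar u}(z)-\int_\Omega\int_{\bar u}^{\bar u+z}f(t)\,dt\,dx .
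$$

Use (4.2) with $a=\bar u(x)$, and Lemma 2.1 with $h=f_\Lambda(\bar u)$. They show that the double integral is at most $(1-\theta)E_{\bar u}(z)+C\mathcal N(w)^{p^*}$.

On the other hand, $L\bar u\ge0$ and Lemma 2.2 give

$$
E_{\bar u}(z)\ge B_{\bar u}(z)\ge C^{-1}\|(z-\eta)^+\|^p\ge C^{-1}S\,\mathcal N(w)^p .
$$

Thus

$$
I(w)-I(Pw)\ge\theta C^{-1}S\,\mathcal N(w)^p-C\mathcal N(w)^{p^*}.
$$

Since $p^*>p$, the lemma follows. ∎

### 4.2 A path below the critical level

In the critical case, put $c^*=\frac sN S^{N/(sp)}$.

**Lemma 4.2.** *There are $n_0$ and a continuous path $\gamma:[0,1]\to X_{n_0}$ with $\gamma(0)=0$ and $I(\gamma(1))<0$. In the critical case, it can be chosen so that $\max I\circ\gamma<c^*$.*

*Proof.* For $0\le V\in X_c$, let $J(V)=\frac1p\|V\|^p-\frac1{r+1}\int V^{r+1}$. We have

$$
u+(V-u)^+=u\vee V,\qquad (u\vee V)^{r+1}-u^{r+1}=V^{r+1}-(u\wedge V)^{r+1}.
$$

Therefore (2.1) and $f(t)\ge t^r$ give

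$$
I\big((V-u)^+\big)\le J(V)-J(u\wedge V). \tag{4.3}
$$

We use paths $t\mapsto(tV-u)^+$, $0\le t\le t_1$. They are continuous in $X$, because $(tV-u)^+=(tV-\chi u)^+$ for a cutoff $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ on the support of $V$.

In the subcritical case, any $V\ne0$ works for large $t_1$. Indeed, $J(tV)\to-\infty$, while $-J(u\wedge tV)\le M^{r+1}|\Omega|$.

Now let $r+1=p^*$. After a translation, assume that $\{|x|\le d\}\subset\Omega$. Take $U$ and $\beta$ from (F3), and set

$$
\alpha=\frac{N-sp}p<\beta,\qquad U_\varepsilon(x)=\varepsilon^{-\alpha}U(x/\varepsilon),
$$

$$
\tau_\varepsilon=c_2d^{-\beta}\varepsilon^{\beta-\alpha},\qquad V_\varepsilon=(U_\varepsilon-\tau_\varepsilon)^+ .
$$

For $\varepsilon<d$, the function $V_\varepsilon$ vanishes outside $\{|x|\le d\}$, and $\|V_\varepsilon\|\le\|U\|$.

*Cost of the cutoff.* Since $\beta(p^*-1)=N+sp/(p-1)>N$, we have $U^{p^*-1}\in L^1(\mathbb R^N)$ and $\int U_\varepsilon^{p^*-1}=C\varepsilon^\alpha$. By convexity,

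$$
\int V_\varepsilon^{p^*}\ge\int U_\varepsilon^{p^*}-p^*\tau_\varepsilon\int U_\varepsilon^{p^*-1}\ge S^{N/(sp)}-C\varepsilon^\beta .
$$

Let $\psi(t)=S^{N/(sp)}(t^p/p-t^{p^*}/p^*)$. Its maximum on $[0,\infty)$ is $c^*$, attained only at $t=1$. Fix $t_1>1$ with $\psi(t_1)<0$. Then

$$
J(tV_\varepsilon)\le\psi(t)+C\varepsilon^\beta\qquad(0\le t\le t_1). \tag{4.4}
$$

*Gain from the minimum.* For $t\le t_1$ we have $0\le u\wedge tV_\varepsilon\le M\wedge t_1U_\varepsilon$. The right side tends to zero in $L^{p^*}(\Omega)$ by bounded convergence. So, for small $\varepsilon$, the Sobolev inequality gives

$$
J(u\wedge tV_\varepsilon)\ge\frac S{2p}\,|u\wedge tV_\varepsilon|_{p^*}^p\ge0\qquad(0\le t\le t_1). \tag{4.5}
$$

On the ball $\{|x|\le\varepsilon^{1/p}\}$, (F3) and radial monotonicity give

$$
U_\varepsilon\ge c_1\varepsilon^{-\alpha+\beta(p-1)/p}=c_1.
$$

For $t\ge\frac12$ and small $\varepsilon$, it follows that on this ball

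$$
u\wedge tV_\varepsilon\ge\Big(\operatorname*{ess\,inf}_{|x|\le d}u\Big)\wedge\frac{c_1}4>0 .
$$

The ball has measure $C\varepsilon^{N/p}$, and $N/p^*=\alpha$. Hence (4.5) yields $J(u\wedge tV_\varepsilon)\ge c_3\varepsilon^\alpha$ for $\frac12\le t\le t_1$, with $c_3>0$ independent of $t$ and $\varepsilon$.

Combining this with (4.3)–(4.5), we obtain

$$
I\big((tV_\varepsilon-u)^+\big)\le
\begin{cases}
\psi(\tfrac12)+C\varepsilon^\beta,&0\le t\le\frac12,\\[2pt]
\psi(t)+C\varepsilon^\beta-c_3\varepsilon^\alpha,&\frac12\le t\le t_1 .
\end{cases}
$$

Since $\alpha<\beta$, for small $\varepsilon$ the maximum is below $c^*$ and the value at $t_1$ is negative. ∎

### 4.3 Compactness

Call $c$ a *Palais–Smale level on $X_n$* if there is a sequence in $X_n$ along which $I\to c$ and $\|I'\|_{X_n^*}\to0$.

**Lemma 4.3.** *Suppose that $u$ is the only solution of $(P_\lambda)$. For all large $n$, let $\ell_n$ be a Palais–Smale level on $X_n$, and suppose $\ell_n\to c\in\mathbb R$. Then either $c=0$, or the problem is critical and $c\ge c^*$.*

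*Proof.* **Step 1: uniform bounds.** For $w\in X_n$, put $z=(u+w-M)^+\in X_n$ and $Q=Q_{\lambda,M}$. Where $z>0$, we have $u+w^+=M+z$ and $w-z=M-u\ge0$. Applying (2.2) to $y=u+w$ gives

$$
\|z\|^p\le I'(w)z+\int_\Omega f(M+z)z, \tag{4.6}
$$

$$
I(w)\ge I(w-z)+\frac1pI'(w)z+\int_\Omega Q(z). \tag{4.7}
$$

Moreover,

$$
0\le(w-z)^+=w^+-z\le M\wedge w^+. \tag{4.8}
$$

In particular, $I(w-z)\ge-C$ by (4.1).

Suppose that $I(w)\le c+1$ and $\|I'(w)\|_{X_n^*}\le1$, and let $Y=\int z^{r+1}$. By (4.6), $\|z\|\le C(1+Y)^{1/p}$. Then (4.7) and (3.2) give $Y\le C+C(1+Y)^{1/p}$. So $Y\le C$, and $\mathcal R(w)\le C$ by (4.8). Using (4.1), we conclude that

$$
B_u(w)+\|z\|\le C. \tag{4.9}
$$

For fixed large $n$, (4.9) and (2.4) show that Palais–Smale sequences on $X_n$ at level $\ell_n$ are bounded, since $Du\in L^p(Z_{K_n},\nu)$. We may therefore choose $w_n\in X_n$ such that

$$
I(w_n)\to c,\qquad(1+\|w_n\|)\,\|I'(w_n)\|_{X_n^*}\to0. \tag{4.10}
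$$

These functions, with $z_n=(u+w_n-M)^+$, satisfy (4.9).

**Step 2: the limit is a solution.** By Lemma 2.2, $w_n$ is bounded in $L^{p^*}$. By (2.4), $Dw_n$ is bounded in every $L^p(Z_K,\nu)$. Local compact embeddings give a subsequence with $w_n\to w$ a.e.

Pointwise, $D(w_n\wedge0)=tDw_n$ with $t\in[0,1]$. By convexity of $b$ in its second variable and (4.10),

$$
B_u(w_n\wedge0)\le B_u'(w_n)(w_n\wedge0)=I'(w_n)(w_n\wedge0)\to0 .
$$

Lemma 2.2, applied for every $\varepsilon>0$, shows that $w\ge0$.

Since $r<p^*$, Vitali's theorem gives $f(u+w_n^+)\to f(u+w)$ in $L^1_{\rm loc}(\Omega)$. By Lemma 2.3, $L(u+w)=f(u+w)$.

It remains to check the boundary condition. The function $(u+w_n-\varepsilon)^+$ differs from $(u-\varepsilon)^+$ by an element of $X_n$, so it lies in $X$. Moreover, $|D(u+w_n-\varepsilon)^+|$ is at most $|Du|+|Dw_n|$, and vanishes outside

$$
\{\widehat u>\varepsilon/2\}\cup\{\widehat{|w_n|}>\varepsilon/2\}.
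$$

The integral of $|Du|^p+|Dw_n|^p$ over the first set is bounded by (2.3), (2.4) and (4.9). Over the second set it is bounded by Lemma 2.2 and (4.9). Thus $(u+w_n-\varepsilon)^+$ is bounded in $X$, and $(u+w-\varepsilon)^+\in X$.

Hence $u+w$ solves $(P_\lambda)$. By hypothesis, $w=0$.

**Step 3: the level.** We now have $w_n\to0$ a.e. and in $L^t$ for every $t<p^*$. Pass to a subsequence with $\int(w_n^+)^{r+1}\to\mu$.

If $\mu=0$, then $\mathcal R(w_n)\to0$. So (4.1) and (4.10) give $c=0$.

If $\mu>0$, then necessarily $r+1=p^*$. By (4.8) and bounded convergence,

$$
\mathcal R(w_n-z_n)\to0,\qquad \int z_n^{p^*}\to\mu.
$$

Since $z_n\to0$ a.e., Vitali's theorem applied to the lower order terms gives

$$
\int f(M+z_n)z_n\to\mu,\qquad\int Q(z_n)\to\Big(\frac1p-\frac1{p^*}\Big)\mu=\frac sN\mu .
$$

Also $I'(w_n)z_n\to0$, by (4.9) and (4.10). Thus (4.6) gives $S\mu^{p/p^*}\le\mu$, that is, $\mu\ge S^{N/(sp)}$. Finally, $\liminf I(w_n-z_n)\ge0$ by (4.1). So (4.7) gives $c\ge\frac sN\mu\ge c^*$. ∎

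### 4.4 Proof of part (ii)

Suppose, for contradiction, that $u$ is the only solution of $(P_\lambda)$. Let

$$
m_n=\inf\{I(w):w\in X_n,\ 0\le w\le\bar u-u\}.
$$

By (4.1), $-C\le m_{n+1}\le m_n\le0$.

The function $\mathcal N$ is continuous on $X_n$, so $\mathcal C_n=\{w\in X_n:\mathcal N(w)\le\rho\}$ is closed. By Lemma 4.1,

$$
I\ge m_n+\kappa\,\mathcal N^p\quad\text{on }\mathcal C_n,\qquad\text{and}\qquad\inf_{\mathcal C_n}I=m_n. \tag{4.11}
$$

Along any minimizing sequence in $\mathcal C_n$ we have $\mathcal N\to0$, so the sequence eventually lies in the interior of $\mathcal C_n$. Ekeland's principle therefore shows that $m_n$ is a Palais–Smale level on $X_n$.

Since $\lim m_n\le0$, Lemma 4.3 gives $\lim m_n=0$. By monotonicity, $m_n=0$ for all $n$.

Let $\gamma$ be the path from Lemma 4.2. Since $I(\gamma(1))<0$, (4.11) forces $\mathcal N(\gamma(1))>\rho$. For $n\ge n_0$, define

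$$
\ell_n=\inf\Big\{\max_{[0,1]}I\circ\pi:\ \pi\in C([0,1],X_n),\ \pi(0)=0,\ \pi(1)=\gamma(1)\Big\}.
$$

Every such path meets $\{\mathcal N=\rho\}$. Hence

$$
0<\kappa\rho^p\le\ell_{n+1}\le\ell_n\le\max I\circ\gamma .
$$

By the mountain pass theorem without compactness, each $\ell_n$ is a Palais–Smale level on $X_n$. Their limit is positive, and in the critical case it is smaller than $c^*$. This contradicts Lemma 4.3.

Thus $(P_\lambda)$ has a solution $v_\lambda\not\equiv u_\lambda$. Minimality of $u_\lambda$ gives $v_\lambda\ge u_\lambda$. The Theorem is proved. ∎

## References

1. W. Allegretto, Y. X. Huang, *A Picone's identity for the p-Laplacian and applications*, Nonlinear Anal. 32 (1998).
2. A. Ambrosetti, H. Brezis, G. Cerami, *Combined effects of concave and convex nonlinearities in some elliptic problems*, J. Funct. Anal. 122 (1994).
3. K. Bal, P. Garain, *Multiplicity results for a quasilinear equation with singular nonlinearity*, arXiv:1709.05400.
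4. B. Barrios, E. Colorado, R. Servadei, F. Soria, *A critical fractional equation with concave-convex power nonlinearities*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).
5. L. Boccardo, F. Murat, *Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations*, Nonlinear Anal. 19 (1992).
6. L. Brasco, G. Franzina, *Convexity properties of Dirichlet integrals and Picone-type inequalities*, Kodai Math. J. 37 (2014).
7. L. Brasco, S. Mosconi, M. Squassina, *Optimal decay of extremals for the fractional Sobolev inequality*, Calc. Var. Partial Differential Equations 55 (2016).
8. H. Brezis, L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. 10 (1986).
9. H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983).
10. A. Canino, M. Degiovanni, *A variational approach to a class of singular semilinear elliptic equations*, J. Convex Anal. 11 (2004).
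11. R. Dhanya, S. Pramanik, *Global multiplicity and comparison principles for singular problems driven by mixed local-nonlocal operators*, arXiv:2602.11889.
12. J. I. Díaz, J. E. Saá, *Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires*, C. R. Acad. Sci. Paris Sér. I 305 (1987).
13. A. Di Castro, T. Kuusi, G. Palatucci, *Nonlocal Harnack inequalities*, J. Funct. Anal. 267 (2014).
14. S. Frassu, A. Iannizzotto, *Bifurcation-type results for the fractional p-Laplacian with parametric nonlinear reaction*, arXiv:2212.11339.
15. J. García Azorero, J. Manfredi, I. Peral Alonso, *Sobolev versus Hölder local minimizers and global multiplicity for some quasilinear elliptic equations*, Commun. Contemp. Math. 2 (2000).
16. J. García Azorero, I. Peral Alonso, *Some results about the existence of a second positive solution in a quasilinear critical problem*, Indiana Univ. Math. J. 43 (1994).
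17. J. Giacomoni, D. Goel, K. Sreenadh, *Singular doubly nonlocal elliptic problems with Choquard type critical growth nonlinearities*, arXiv preprint (February 2020).
18. J. Giacomoni, T. Mukherjee, K. Sreenadh, *Positive solutions of fractional elliptic equation with critical and singular nonlinearity*, Adv. Nonlinear Anal. 6 (2017).
19. J. Giacomoni, I. Schindler, P. Takáč, *Sobolev versus Hölder local minimizers and existence of multiple solutions for a singular quasilinear equation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007).
20. C. Goulart, E. D. Lima, J. L. A. Oliveira, E. D. Silva, *A two-parameter critical problem for the fractional p-Laplacian with concave-convex nonlinearities*, arXiv:2612.13969.
21. N. Hirano, C. Saccon, N. Shioji, *Brezis–Nirenberg type theorems and multiplicity of positive solutions for a singular elliptic problem*, J. Differential Equations 245 (2008).
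22. T. Mukherjee, K. Sreenadh, *On Dirichlet problem for fractional p-Laplacian with singular nonlinearity*, arXiv:1602.00872.
23. G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976).
24. N. S. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967).
25. M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
26. H. Yang, *Multiplicity and asymptotic behavior of positive solutions for a singular semilinear elliptic problem*, J. Differential Equations 189 (2003).
27. W. Zhang, *Existence and multiplicity of solutions for fractional p-Laplacian equation involving critical concave-convex nonlinearities*, arXiv:2308.07141.
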